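\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbf{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of the distance formula in the enclosure method
over a finite time interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata showed that one wave, recorded for a finite time on a surface
around an unknown obstacle, gives the distance from the source to the
obstacle by an explicit formula. We give a single short proof for sound
hard and penetrable obstacles, under the original condition on the
observation time. The upper bound comes from one cut-off function and the
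lower bound from one test function. The boundary of the obstacle never
enters, so the obstacle may be any bounded open set. The source may be any
compactly supported square integrable function of one sign.

\noindent
AMS: 35R30
\end{abstract}

\section{Introduction and statements of the results}

This paper gives a simpler proof of the two theorems of Ikehata \cite{I1}
on inverse obstacle scattering over a finite time interval. One concerns
sound hard obstacles and the other penetrable obstacles. We state them
separately and prove them together.

The following setting is common to both. All functions are real valued.
The obstacle $D\subset\RR^3$ is a nonempty bounded open set. The wave is
recorded on the smooth boundary of a bounded domain
$\Omega\supset\overline D$, with outward unit normal $\nu$. The source
$f\in L^2(\RR^3)\setminus\{0\}$ satisfies:

\medskip\noindent
(I) either $f\ge0$ a.e.\ or $f\le0$ a.e., and the essential support $K$ of
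$f$ is compact and disjoint from $\overline\Omega$.
\medskip

We write $d_A(x)$ for the distance from a point $x$ to a set $A$, and put
\[
d=\dist(D,K),\qquad \delta=\dist(\Omega,K),
\]
so that $0<\delta\le d$. For $\tau>0$, the solution $v\in H^1(\RR^3)$ of
$(\Delta-\tau^2)v+f=0$ is
\begin{equation}\label{v}
v(x)=\frac1{4\pi}\int_K\frac{e^{-\tau|x-y|}}{|x-y|}f(y)\,dy.
\end{equation}

\subsection{Sound hard obstacles}

Fix $0<T<\infty$ and let $u$ be the weak solution of
\begin{equation}\label{hard}
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }(\RR^3\setminus\overline D)\times\,]0,T[,\\
\partial u/\partial\nu=0&\text{on }\partial D\times\,]0,T[,\\
u(\cdot,0)=0,\quad\partial_tu(\cdot,0)=f&\text{in }\RR^3\setminus\overline D.
\end{cases}
\end{equation}
The weak formulation, recalled in Section 2, requires no regularity of
$\partial D$. Define
\begin{equation}\label{ind}
w(x)=\int_0^Te^{-\tau t}u(x,t)\,dt,\qquad
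I(\tau)=\int_{\partial\Omega}
\left(\frac{\partial v}{\partial\nu}w-\frac{\partial w}{\partial\nu}v\right)dS.
\end{equation}
As explained in \cite{I1}, the indicator function $I(\tau)$ is computed
from the values of $u$ on $\partial\Omega\times\,]0,T[$ by solving the wave
equation outside $\Omega$.

\begin{theorem}\label{T1}
Assume (I) and
\begin{equation}\label{time}
T>2d-\delta.
\end{equation}
Then $I(\tau)>0$ for all sufficiently large $\tau$, and
\begin{equation}\label{formula}
\lim_{\tau\to\infty}\frac1{2\tau}\log|I(\tau)|=-d.
\end{equation}
\end{theorem}

In \cite{I1} the boundary $\partial D$ is smooth, $f$ vanishes outside a
ball $B$ with $\overline B\cap\overline\Omega=\emptyset$, and $f$ or $-f$
has a positive lower bound on $B$. Then (I) holds with $K=\overline B$, and
\eqref{time} reads $T>2\dist(D,B)-\dist(\Omega,B)$. Thus Theorem \ref{T1}
contains Theorem 1.1 of \cite{I1}.

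\subsection{Penetrable obstacles}

Let $\gamma$ be a bounded, measurable, symmetric and uniformly positive
definite $3\times3$ matrix function on $\RR^3$, equal to the identity $I_3$
a.e.\ outside $D$. Put $h=\gamma-I_3$. We assume that, for some $c_0>0$,
one of the following holds for a.e.\ $x\in D$ and all $\xi\in\RR^3$:
\[
\text{(A1)}\quad -h(x)\xi\cdot\xi\ge c_0|\xi|^2;\qquad\qquad
\text{(A2)}\quad h(x)\xi\cdot\xi\ge c_0|\xi|^2.
\]
Now let $u$ be the weak solution of
\begin{equation}\label{pen}
\begin{cases}
\partial_t^2u-\nabla\cdot\gamma\nabla u=0&\text{in }\RR^3\times\,]0,T[,\\
u(\cdot,0)=0,\quad\partial_tu(\cdot,0)=f&\text{in }\RR^3,
\end{cases}
\end{equation}
and define $w$ and $I(\tau)$ by \eqref{ind}.

\begin{theorem}\label{T2}
Assume (I) and \eqref{time}. For all sufficiently large $\tau$ we have
$I(\tau)>0$ under (A1) and $I(\tau)<0$ under (A2). In both cases
\eqref{formula} holds.
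\end{theorem}

This contains Theorem 1.2 of \cite{I1} in the same way.

The proofs in \cite{I1} start from three integral identities for $w-v$,
each carrying remainder terms from the time $T$. The upper bound on
$|I(\tau)|$ needs separate estimates of $w-v$, which in the sound hard case
use trace theorems on $\partial D$. The lower bound needs estimates of
$\int_Dv^2dx$ and $\int_D|\nabla v|^2dx$. These are obtained by two
computations in polar coordinates and an earlier asymptotic estimate of
$\int e^{-2\tau|x-p|}dx$ over a ball, where $p$ is the centre of $B$.

Later papers extended this scheme and shortened parts of it. Ikehata
\cite{I2} treats a dissipative boundary condition, which includes
\eqref{hard}, using a trace inequality on $\partial D$. In \cite{I3} he
bounds $\int_Dv^2dx$ from below by the mean value formula for
$\Delta-\tau^2$ and a quoted estimate of an exponential integral over a
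Lipschitz set. For back-scattering data from penetrable obstacles in a
layered medium, Ikehata and Kawashita \cite{IK} bound the indicator
function on both sides by integrals of $|\nabla v|^2$ over $D$. See
\cite{I5} for a survey.

\subsection{Further remarks and construction of the paper}

Our proof differs from these in three respects.

First, one exact identity reduces $I(\tau)$ to a stationary quantity $E$
that does not depend on $T$. The energy identities for $E$ have no
remainder terms and follow by expanding a square.

Second, the upper bound comes from Green's formula in a thin layer outside
$D$. It bounds $|E|$ by the norm of the scattered field, while the energy
identities bound the square of that norm by $|E|$. The layer argument is
the same for every obstacle and uses no trace or extension theorem.

Third, testing the equation for $v$ against a bump function in $D$ turns
the evident lower bound for $v$ into one for $\nabla v$. This replaces all
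the asymptotic evaluations of integrals mentioned above.

Several ingredients are known. Equation \eqref{weakw} below is from
\cite{I1}. The identities in the proof of Proposition \ref{P2} are the
stationary forms of those in \cite{I1}, and belong to the theory of size
estimates \cite{KSS,IS}. The relation between $I(\tau)$ and
$\int f(w-v)dx$ appears in \cite[(1.22)]{I2}, with an error
$O(\tau^{-1}e^{-\tau T})$ that is negligible when $T>2d$. Proposition
\ref{P1} keeps the cancellation needed for \eqref{time}. The reduction of
the method to resolvent estimates is emphasized in \cite{KK}. The proofs of
our two lemmas use the standard cut-off technique of Caccioppoli's
inequality and the elementary half of Laplace's principle. For another use
of a cut-off near $\partial D$ in this subject, see
\cite[Subsection 4.3]{I4}.

Section 2 contains the identities and deduces both theorems from two
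lemmas, which are proved in Section 3. Section 4 has concluding comments.
From outside the paper we use only the existence of weak solutions, formula
\eqref{v}, interior $H^2$ regularity for the Laplacian, and Green's formula.

\section{The enclosure method for both kinds of obstacles}

For \eqref{hard} put $X=\RR^3\setminus\overline D$ and $\gamma=I_3$. For
\eqref{pen} put $X=\RR^3$. Let $\sigma=-1$ under (A2), and $\sigma=1$ in
the other two cases. We write $(\cdot,\cdot)$ for the inner product of
$L^2(X)$, and restrict functions on $\RR^3$ to $X$ when necessary. Note
that $K\subset X$.

The weak solution is the unique
$u\in C([0,T];H^1(X))\cap C^1([0,T];L^2(X))$ with
$u''\in L^2(0,T;H^1(X)')$, $u(0)=0$ and $u'(0)=f$ such that
\begin{equation}\label{weak}
\langle u''(t),\phi\rangle+\int_X\gamma\nabla u(t)\cdot\nabla\phi\,dx=0
\quad\text{for all }\phi\in H^1(X)\text{ and a.e.\ }t.
\end{equation}
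Its existence and uniqueness are given by
\cite[Chapter 3, Theorems 8.1 and 8.2]{LM}.

Replacing $f$ by $-f$ does not change $I(\tau)$, so we assume $f\ge0$.
From now on $\tau\ge1$, and $c$, $C$ denote positive constants independent
of $\tau$. Formula \eqref{v} and its gradient give
\begin{equation}\label{decay}
|v(x)|+|\nabla v(x)|\le C\tau e^{-\tau d_K(x)}
\qquad\text{if }d_K(x)\ge\delta/2.
\end{equation}

\subsection{Basic identities}

Introduce the symmetric forms
\[
a(\phi,\psi)=\int_X(\gamma\nabla\phi\cdot\nabla\psi+\tau^2\phi\psi)\,dx,
\qquad
a_0(\phi,\psi)=\int_{\RR^3}(\nabla\phi\cdot\nabla\psi+\tau^2\phi\psi)\,dx.
\]
Multiplying \eqref{weak} by $e^{-\tau t}$ and integrating by parts twice in
$t$, we get
\begin{equation}\label{weakw}
a(w,\phi)=(f-F,\phi)\quad(\phi\in H^1(X)),\qquad
F=e^{-\tau T}\{u'(T)+\tau u(T)\}.
\end{equation}
Clearly $\|F\|_{L^2(X)}\le C\tau e^{-\tau T}$. By the Riesz representation
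theorem there is a unique $W\in H^1(X)$ solving the same problem without
$F$. Thus
\begin{equation}\label{stat}
a(W,\phi)=(f,\phi)\quad(\phi\in H^1(X)),\qquad
a_0(v,\phi)=(f,\phi)\quad(\phi\in H^1(\RR^3)).
\end{equation}
Set
\[
R=W-v\in H^1(X),\qquad E=(f,R).
\]

\begin{proposition}\label{P1}
We have
\[
I(\tau)=E-(F,R)-\int_{\Omega\cap X}Fv\,dx.
\]
\end{proposition}

\begin{proof}
Outside $\overline D$ we have $\Delta v=\tau^2v-f$ and
$\Delta w=\tau^2w-f+F$. So $v$ and $w$ are locally $H^2$ there, and they
lie in $L^2$ together with their gradients and Laplacians. Green's formula
in $\RR^3\setminus\overline\Omega$, a set which contains $K$, gives
\[
I(\tau)=\int_{\RR^3\setminus\overline\Omega}(v\Delta w-w\Delta v)\,dx
=(f,w-v)+\int_{\RR^3\setminus\overline\Omega}Fv\,dx.
\]
By \eqref{stat} and \eqref{weakw}, $(f,w)=a(W,w)=(f-F,W)$. Hence
$(f,w-v)=E-(F,R)-(F,v)$, and the assertion follows.
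\end{proof}

\begin{proposition}\label{P2}
We have
\[
\sigma E\ge c\left(\|R\|_{H^1(X)}^2+\|\nabla v\|_{L^2(D)}^2\right).
\]
\end{proposition}

\begin{proof}
By \eqref{stat}, $a(R,R)=(f,W)-2(f,v)+a(v,v)$ and $(f,v)=a_0(v,v)$.
Therefore
\[
E=a(R,R)+\{a_0(v,v)-a(v,v)\}.
\]
The term in braces equals $\int_{\overline D}(|\nabla v|^2+\tau^2v^2)dx$
for a sound hard obstacle and $-\int_Dh\nabla v\cdot\nabla v\,dx$ for a
penetrable one. Since $a(R,R)\ge c\|R\|^2_{H^1(X)}$, this settles the two
cases with $\sigma=1$.

Under (A2) we have $X=\RR^3$, and the same computation with $(a,W)$ and
$(a_0,v)$ interchanged gives
\[
-E=a_0(R,R)+\{a(W,W)-a_0(W,W)\}
\ge\|R\|_{H^1(X)}^2+c_0\|\nabla W\|_{L^2(D)}^2.
\]
It remains to use $|\nabla v|^2\le2|\nabla W|^2+2|\nabla R|^2$ on $D$.
\end{proof}

\subsection{Proof of Theorems 1.1 and 1.2}

We need the following two lemmas.

\begin{lemma}\label{L1}
For all sufficiently large $\tau$,
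\[
|E|\le C\tau^2e^{-\tau d}\|R\|_{H^1(X)}.
\]
\end{lemma}

\begin{lemma}\label{L2}
We have
\[
\liminf_{\tau\to\infty}\frac1\tau\log\|\nabla v\|_{L^2(D)}\ge-d.
\]
\end{lemma}

Proposition \ref{P2} and Lemma \ref{L1} give
$\|R\|_{H^1(X)}\le C\tau^2e^{-\tau d}$, and hence
\begin{equation}\label{two}
c\|\nabla v\|_{L^2(D)}^2\le\sigma E\le C\tau^4e^{-2\tau d}.
\end{equation}
By Lemma \ref{L2} it follows that $\sigma E=e^{-2\tau d+o(\tau)}$ as
$\tau\to\infty$. On the other hand, Proposition \ref{P1}, \eqref{decay} and
$\delta\le d$ give
\[
|I(\tau)-E|\le\|F\|_{L^2(X)}\left(\|R\|_{L^2(X)}+\|v\|_{L^2(\Omega)}\right)
\le C\tau^3e^{-\tau(T+\delta)}.
\]
Condition \eqref{time} says that $T+\delta>2d$, so $I(\tau)/E\to1$. Thus
$\sigma I(\tau)>0$ for large $\tau$, and \eqref{formula} holds. \qed

\section{Proof of Lemmas 2.1 and 2.2}

\subsection{Proof of Lemma 2.1}

Let $\tau\ge\max\{1,4/d\}$ and put
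\[
\theta(x)=\min\bigl\{1,\max\{0,\tau d_D(x)-1\}\bigr\}.
\]
This Lipschitz function vanishes near $\overline D$ and equals $1$ on $K$.
Its gradient is bounded by $\tau$ and vanishes outside the layer
$L=\{1/\tau\le d_D\le2/\tau\}\subset X$.

Use \eqref{stat} with the test functions $\theta R$ (extended by zero) and
$\theta v$. The integrands of $a$ and $a_0$ coincide outside $\overline D$,
so
\begin{align*}
E=a_0(v,\theta R)
&=\int_X\{\nabla v\cdot\nabla(\theta R)+\tau^2\theta vR\}\,dx,\\
0=a(W,\theta v)-a_0(v,\theta v)
&=\int_X\{\nabla R\cdot\nabla(\theta v)+\tau^2\theta vR\}\,dx.
\end{align*}
Subtraction gives
\[
E=\int_L(R\nabla v-v\nabla R)\cdot\nabla\theta\,dx.
\]
On $L$ we have $d_K\ge d-2/\tau\ge\delta/2$, so
$|v|+|\nabla v|\le C\tau e^{-\tau d}$ there by \eqref{decay}. The volume of
$L$ is bounded independently of $\tau$, and the Cauchy--Schwarz inequality
completes the proof. \qed

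\subsection{Proof of Lemma 2.2}

Fix $\varepsilon>0$ and choose $x_0\in D$ and $y_0\in K$ with
$|x_0-y_0|\le d+\varepsilon$. Take $\psi\in C_0^\infty(D)$, supported in
$\{|x-x_0|<\varepsilon\}$, with $\psi\ge0$ and $\int\psi\,dx=1$. The number
$m=\int_{|y-y_0|<\varepsilon}f\,dy$ is positive because $y_0\in K$ and
$f\ge0$. By \eqref{v},
\[
v\ge\frac{m\,e^{-\tau(d+3\varepsilon)}}{4\pi(d+3\varepsilon)}
\quad\text{on the support of }\psi.
\]
Since $f\psi=0$, we have $a_0(v,\psi)=0$, and so
\begin{equation}\label{low}
\frac{\tau^2m\,e^{-\tau(d+3\varepsilon)}}{4\pi(d+3\varepsilon)}
\le\tau^2\int_Dv\psi\,dx
=-\int_D\nabla v\cdot\nabla\psi\,dx
\le\|\nabla\psi\|_{L^2(D)}\|\nabla v\|_{L^2(D)}.
\end{equation}
Neither $m$ nor $\psi$ depends on $\tau$. Hence the lower limit in the
lemma is at least $-d-3\varepsilon$, and $\varepsilon$ is arbitrary. \qed

\begin{remark}
The theorems assert no rate of convergence, but one follows under the
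hypotheses of \cite{I1} on $D$ and $f$. For large $\tau$ take
$\varepsilon=1/\tau$ in \eqref{low}. By the interior ball property we can
choose $x_0$ so that $D$ contains the ball of radius $\varepsilon$ about
it. Then $m\ge c\tau^{-3}$, and a rescaled bump function has
$\|\nabla\psi\|_{L^2(D)}\le C\tau^{5/2}$. With \eqref{two} and
$I(\tau)/E\to1$ this gives
\[
c\tau^{-7}\le e^{2\tau d}\sigma I(\tau)\le C\tau^4,
\]
so the error in \eqref{formula} is $O(\tau^{-1}\log\tau)$. The power in the
lower bound is cruder than the one obtained in \cite{I1}, but the order of
the error is the same.
\end{remark}

\section{Conclusion and further problems}

The obstacle enters the proof in only two ways. The forms $a$ and $a_0$
agree outside $\overline D$, which gives Proposition \ref{P1} and Lemma
\ref{L1}. Their difference has a definite sign and controls the gradient on
$D$, which gives Proposition \ref{P2}. This is why the three cases share
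one proof and why no regularity of $\partial D$ is needed.

The dissipative boundary condition of \cite{I2} is not covered here, since
the difference of the two forms then contains a volume term and a boundary
term of opposite signs. It would be of interest to find an equally short
argument for that case.

\end{document}
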